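\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Ql{\mathbb{Q}_{\ell}}
\newcommand\Zl{\mathbb{Z}_{\ell}}
\newcommand\Fl{\mathbb{F}_{\ell}}
\newcommand\bA{\mathbb{A}}
\newcommand\bE{\mathbb{E}}
\newcommand\bG{\mathbb{G}}
\newcommand\bL{\mathbb{L}}
\newcommand\bT{\mathbb{T}}
\newcommand\cI{\mathcal{I}}
\newcommand\cO{\mathcal{O}}
\newcommand\cW{\mathcal{W}}
\newcommand\sB{\mathsf{B}}
\newcommand\sC{\mathsf{C}}
\newcommand\sD{\mathsf{D}}
\newcommand\sG{\mathsf{G}}
\newcommand\sJ{\mathsf{J}}
\newcommand\sT{\mathsf{T}}
\newcommand\sW{\mathsf{W}}
\newcommand\sX{\mathsf{X}}
\newcommand\sY{\mathsf{Y}}
\newcommand\WD{\mathsf{WD}}
\newcommand\g{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fu{\mathfrak{u}}
\renewcommand\H{\mathrm{H}}
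\newcommand\oR{\mathbf{R}}
\newcommand\RG{\mathbf{R}\Gamma}
\newcommand\cHom{\mathcal{H}\!\mathit{om}}
\newcommand\ten{\otimes}
\newcommand\hten{\hat{\otimes}}
\newcommand\pd{\partial}
\newcommand\co{\colon}
\newcommand\proet{\text{\rm pro\'et}}
\newcommand\cons{\mathrm{cons}}
\newcommand\cris{\mathrm{cris}}
\newcommand\st{\mathrm{st}}
\newcommand\dR{\mathrm{dR}}
\newcommand\DR{\mathrm{DR}}
\newcommand\Fil{\mathrm{Fil}}
\newcommand\gr{\mathrm{gr}}
\newcommand\tr{\mathrm{tr}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\fib{fib}
\DeclareMathOperator*\holim{holim}
\DeclareMathOperator*\hocolim{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
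\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Pridham's shifted symplectic and Lagrangian structures on derived moduli of $\ell$-adic local systems and Galois representations exist on the loci where a weak duality hypothesis holds. We show that for the Poincar\'e, Tate, Poitou--Tate and crystalline pairings, the hypothesis holds at every point and for every target. Over cyclotomic fields it can fail, and we show that at a classical point the only obstruction is infinite-dimensional cohomology.

We then remove the restriction to unramified and crystalline local conditions, by showing that potentially semistable objects form a Lagrangian correspondence between Galois and Weil--Deligne moduli. It follows that every geometric Galois representation with values in a reductive group lies on a weighted $(-1)$-shifted symplectic moduli functor, with tangent complex given by Bloch--Kato Selmer complexes. Kim's twisted cotangent groups give an unweighted analogue.
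\end{abstract}

\title[Shifted symplectic moduli of geometric Galois representations]{Unconditional shifted symplectic structures on moduli of $\ell$-adic local systems and geometric Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

To a scheme $X$ and an $n$-shifted symplectic derived Artin stack $F$, Pridham \cite{Pri} attaches an analytic moduli functor $F(X_{\proet},-)$ of $F$-valued $\ell$-adic sheaves, together with a weighted version which accounts for Tate twists. Duality theorems for $X$ then produce shifted symplectic and Lagrangian structures. This extends work of Ant\'onio \cite{Ant} and Pappas \cite{Pap}, and realises Kim's proposal \cite[\S 10]{Kim} that Selmer spaces should be Lagrangian intersections.

These results have two limitations. First, non-degeneracy is obtained only on the subfunctor $F(X_{\proet},-)^{wd}$ where the pullback of the cotangent complex of $F$ satisfies \emph{weak duality}. That condition is verified in \cite{Pri} for complexes built from constructible integral models, and in the crystalline case only at points with values in finite-dimensional algebras. Secondly, the Selmer functors of \cite[\S 6.4]{Pri} see only representations which are unramified away from $\ell$ and crystalline at $\ell$. Over $\Q$, this excludes the Tate module of every elliptic curve. The purpose of this paper is to remove both limitations.

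Section \ref{transsn} sets up transgression, in the manner of \cite{PTVV,Cal,Pri}, for a class of sources which includes pro-\'etale sites, period rings and quotient stacks, and which is closed under gluing. When cohomology is finite in families, it reduces non-degeneracy to a statement with coefficients in a field.

Section \ref{proetsn} proves that \emph{every} perfect complex satisfies weak duality in all the non-cyclotomic settings of \cite[\S\S 3, 5]{Pri}. These are smooth schemes, proper or not, over separably closed, finite and local fields and over local and global rings of integers, together with their boundaries at infinity. Thus the whole moduli functor is symplectic or Lagrangian (Theorem \ref{schemethm} and Corollary \ref{schemecor}). For Galois representations on projective modules, the finiteness and duality involved are due to Pottharst \cite{Pot}. For the general case we adapt an argument of Hansen and Scholze \cite[Proposition 2.3]{HS} to affinoid coefficients.

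Section \ref{dRsn} introduces arbitrary ramification. The de Rham condition on representations of a local field $k$ is not Lagrangian, since the annihilator of $\H^1_g$ is $\H^1_e$ \cite[Proposition 3.8]{BK}. We show that the defect is exactly the cohomology of the Weil--Deligne group, so that there is an exact triangle
\[
\RG_g(k,V)\to \RG(k,V)\oplus\RG(\WD,V)\to \RG_g(k,V^*(1))^*[-2].
\]
The non-linear form of this triangle is a cobordism. For every $F$, it makes the moduli of potentially semistable objects a Lagrangian correspondence between Galois and Weil--Deligne moduli, whether or not the residue characteristic is $\ell$ (Theorem \ref{cobthm} and Corollary \ref{cobcor}). The complexes here go back to \cite{BK,FPR}, with non-abelian versions in \cite{Bet}, and for $\mathrm{GL}_r$ the underlying correspondence is studied in \cite{EGH}. Bhatt and Lurie have an integral Lagrangian property for the crystalline condition, at the level of cohomology \cite[Theorem 2.18]{Bha3}.

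In Section \ref{selmersn} we close up the Weil--Deligne boundary. Setting the monodromy operator to zero shows that the crystalline functor of \cite{Pri} is Lagrangian at all points (Corollary \ref{criscor}). Filtering the monodromy instead gives $(n-3)$-shifted symplectic Selmer functors with arbitrary ramification (Theorem \ref{selmerthm}). When $F=BG$ with $G$ reductive, these pass through every representation which is geometric in the sense of Fontaine and Mazur, with Bloch--Kato Selmer complexes as tangent complexes (Corollary \ref{redcor}). We also allow Galois to act on the target, which covers the groups $T^*(1)U$ of Kim's proposal for $U$ unipotent (Corollary \ref{kimcor}).

Section \ref{cycsn} deals with cyclotomic bases. Weak duality is again automatic over local fields of residue characteristic prime to $\ell$. In general, duality holds at a classical point whenever cohomology is finite-dimensional, even if the point does not descend to a finite layer.

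Like \cite[Corollaries 3.22 and 5.11]{Pri}, our theorems concern homogeneous functors with cotangent complexes, and we do not construct atlases. Our de Rham conditions are for local fields; we do not treat their analogues for varieties of positive dimension over $\ell$-adic fields.

\tableofcontents

\smallskip\paragraph{\it Notation and terminology}

The coefficient field $K$ is complete and discretely valued, of characteristic $0$ and residue characteristic $\ell$. The letter $E$ denotes a finite extension of $K$. Tensor products and $\cHom$ of complexes are derived, and limits and colimits of spaces are homotopical.

We use the definitions of \cite[\S\S 1, 4]{Pri}. A \emph{quasi-dagger algebra} is a quotient of the ring of overconvergent series on a polydisc, whose radii we take in $\sqrt{|K|}$. It is Noetherian, and its residue fields at maximal ideals are finite over $K$. It is canonically an ind-affinoid algebra, so its finite modules are ind-Banach spaces.

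A \emph{test algebra} is a chain CDGA $A=A_{\ge 0}$ with $A_0$ quasi-dagger and each $A_i$ finite over $A_0$, equipped with a multiplicative decomposition $A=\bigoplus_r\cW_rA$ into finitely many weights. As in \cite{Pri}, moduli functors are evaluated on the localised ones. We write $\bar A$ for the quotient of $\H_0A$ by the nilpotent ideal generated by the non-zero weights. A weighted $A$-module is \emph{coherent} if it lies in non-negative chain degrees and finitely many weights, and is finite over $A_0$ in each degree. We set $\cW_s(P\{r\})=\cW_{r+s}P$, and $\cHom_A$ is the weighted internal $\Hom$.

A cotangent complex for a functor is a weighted complex, bounded below in chain degrees and with finitely generated homology in each weight and degree, which represents the tangent functor on coherent modules. An $n$-shifted pre-symplectic structure of weight $m$ assigns to each $A$-valued point, naturally, an $(n+2)$-cocycle in $\cW_mF^2\DR(\tilde A)$, for $\tilde A\to A$ a quasi-free resolution. It is symplectic if it induces $\bT\simeq\bL[n]\{m\}$ at all points, and Lagrangian structures are defined similarly. Structures of weight $0$ restrict to ordinary ones on unweighted algebras.

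\section{Transgression and non-degeneracy}\label{transsn}

\subsection{Sources}

\begin{definition}
Consider commutative algebras $B$ in the category of ind-Fr\'echet $K$-spaces (of bounded cardinality), with the completed projective tensor product. A \emph{source} is a functor $\sX$ from these algebras to spaces, together with a free $B$-module $\bE_x$ of rank $1$ for each $x\in\sX(B)$, compatible with base change. Morphisms of sources identify the line bundles $\bE$. We write $\Spec B$ for the representable functor.

For a weighted ind-Banach space $V$ and $x\in\sX(B)$, set
\[
V_x:=\bigoplus_r (B\hten\cW_rV)\ten_B\bE_x^{\ten r},
\]
where ind-objects are replaced by their colimits in vector spaces.
\end{definition}

\begin{lemma}\label{exactlemma}
The functor $B\hten-$ is exact on finite modules over a quasi-dagger algebra.
\end{lemma}
\begin{proof}
A short exact sequence is a filtered colimit of complexes $C_\rho$ of finite modules over affinoid algebras, whose homology vanishes as an ind-object. Submodules of such modules are closed, and closed subspaces of Banach spaces over $K$ are complemented. Thus $C_\rho$ is homotopy equivalent to its homology as a complex of Banach spaces, and $\H_*(B\hten C_\rho)=B\hten\H_*C_\rho$.
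\end{proof}

For a test algebra $A$, a \emph{perfect complex on $\sX_A$} is an object $M$ of $\holim_x\Perf(A_x)$. Write $M(r):=M\ten\bE^{\ten r}$. If $P$ is a coherent module over a test algebra $A'$ under $A$, set
\[
\RG(\sX,M\ten P):=\holim_x M_x\ten_{A_x}P_x,\qquad
\Gamma(M,P):=\bigoplus_r\RG(\sX,M(-r)\ten P).
\]
The latter is a weighted $A'$-module, with $r$th summand in weight $r$. We abbreviate $\Gamma(M,A)$ to $\Gamma(M)$.

\begin{definition}\label{properdef}
Say that $\sX$ is \emph{proper} if for all quasi-dagger algebras $A$ (in degree and weight $0$) and all perfect complexes $M$ on $\sX_A$:
\begin{enumerate}
\item[(a)] the $A$-complexes $\RG(\sX,M(r))$ are perfect, of amplitude bounded independently of $r$;
\item[(b)] the map $\RG(\sX,M)\ten_AP\to\RG(\sX,M\ten P)$ is a quasi-isomorphism for all finite modules $P$ over quasi-dagger $A$-algebras.
\end{enumerate}
\end{definition}

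Cohomology turns colimits of sources into limits, so finite colimits of proper sources are proper.

\begin{lemma}\label{bclemma}
If $\sX$ is proper, then $\Gamma(M)\ten_AP\simeq\Gamma(M,P)$ for all test algebras $A\to A'$, perfect complexes $M$ on $\sX_A$ and coherent $A'$-modules $P$. The complex $\Gamma(M)$ is bounded below in chain degrees, with finitely generated homology in each weight and degree. If $A$ is unweighted, then $\RG(\sX,M)$ is perfect.
\end{lemma}
\begin{proof}
Call $P$ \emph{elementary} if it is a finite $\bar{A'}$-module in a single weight and degree. For such $P$, properness gives $\Gamma(M,P)\simeq\Gamma(\bar M)\ten_{\bar A}P$, where $\bar M$ is the base change to $\bar A$. For general $P$, each Postnikov truncation $P/\tau_{>j}P$ is an iterated extension of elementary modules. By Lemma \ref{exactlemma}, the functor $\Gamma(M,-)$ is exact, and in each weight
\begin{equation}\label{posteqn}
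\Gamma(M,P)\simeq\holim_j\Gamma(M,P/\tau_{>j}P).
\end{equation}
By (a), there is thus a constant $c$ such that $\Gamma(M,-)$ sends $j$-connective modules to $(j-c)$-connective ones. The second statement follows.

The base change map is a quasi-isomorphism when $P$ is a finite iterated extension of modules $A\{r\}[i]$. Such modules map to $\bar A$ with arbitrarily highly connective cone, so $\Gamma(M)\ten_A\bar A\simeq\Gamma(\bar M)$. This gives the first statement for elementary $P$, then for bounded $P$ by extensions, and for all $P$ by connectivity. Finally, a bounded below $A$-module is perfect if its base change to $\H_0A$ is.
\end{proof}

\subsection{Duality}

Given a morphism $\pd\sX\to\sX$ of sources, write $\RG_c(\sX,-)$ for the fibre of $\RG(\sX,-)\to\RG(\pd\sX,-)$, and define $\Gamma_c$ accordingly. We allow $\pd\sX=\emptyset$.

\begin{definition}
Let $\sX$ and $\pd\sX$ be proper, and take a \emph{trace} $\tr\co\RG_c(\sX,K(m))\to K[-d]$. Say that a perfect complex $M$ on $\sX_E$ \emph{satisfies duality} if the induced pairing
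\[
\RG_c(\sX,M)\ten_E\RG(\sX,M^\vee(m))\to E[-d]
\]
is perfect. Say that $(\sX,\pd\sX)$ is \emph{Poincar\'e}, of dimension $d$ and weight $m$, if this holds for all $E$ and $M$, and the same is true of $(\pd\sX,\emptyset)$ with the induced trace of degree $d-1$.
\end{definition}

By Lemma \ref{bclemma}, $\Gamma_c(K(m),P)\simeq\Gamma_c(K(m))\ten_KP$. Applying $\tr$ to the weight $0$ part of the first factor gives a map to $P[-d]$, and hence the maps in the next statement.

\begin{proposition}\label{wdprop}
Let $\sX$, $\pd\sX$ be proper, with a trace, and let $M$ be perfect on $\sX_A$ for a test algebra $A$. Assume that $M_E(r)$ satisfies duality for all $r$ and all residue fields $E$ of $\bar A$ at maximal ideals. Then for all coherent modules $P$ over test algebras under $A$, the maps
\[
\Gamma(M^\vee,P)\to\cHom_A(\Gamma_c(M(m))[d],P),\qquad
\Gamma_c(M,P)\to\cHom_A(\Gamma(M^\vee(m))[d],P)
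\]
are quasi-isomorphisms.
\end{proposition}
\begin{proof}
Both sides are exact in $P$ and satisfy \eqref{posteqn}, so we may take $P$ elementary. By Lemma \ref{bclemma} we may then replace $A$ with $\bar A$. In each weight, either map is now obtained by applying $\ten_{\bar A}P$ to a morphism of perfect $\bar A$-complexes. By (b) and the hypothesis, that morphism is a quasi-isomorphism over the residue field of every maximal ideal, so it is a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{gluelemma}
Take pairs $(\sX_i,\sY\sqcup\sY_i)$ of proper sources, for $i=1,2$, with traces of the same degree and weight which induce opposite traces on $\sY$. These extend to a trace on
\[
(\sX,\pd\sX):=(\sX_1\cup_{\sY}\sX_2,\ \sY_1\sqcup\sY_2).
\]
A complex on $\sX_E$ satisfies duality if its restrictions to $\sX_1$, $\sX_2$ and $\sY$ do. In particular, Poincar\'e pairs are closed under gluing.
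\end{lemma}
\begin{proof}
There are exact triangles
\begin{gather*}
\RG_c(\sX_1,M)\oplus\RG_c(\sX_2,M)\to\RG_c(\sX,M)\to\RG(\sY,M),\\
\RG(\sY,M')[-1]\to\RG(\sX,M')\to\RG(\sX_1,M')\oplus\RG(\sX_2,M').
\end{gather*}
For $M=K(m)$, the sum of the traces kills the connecting map of the first, so it extends. For $M'=M^\vee(m)$, cup product maps the first triangle to the shifted dual of the second, and the five lemma applies.
\end{proof}

\subsection{Symplectic and Lagrangian structures}

\begin{definition}
An \emph{$n$-shifted symplectic target of multiplier $e$} on $\sX$ consists of derived Artin stacks $F_x$ over $B$, for $x\in\sX(B)$, with perfect cotangent complexes and $\bE_x^{\ten e}$-valued $n$-shifted symplectic forms $\omega$ relative to $B$, all compatible with base change. Its moduli functor is
\[
F(\sX,A):=\holim_xF_x(A_x).
\]
\end{definition}

A symplectic stack over $K$ gives a target of multiplier $0$ on every source. Pulling back the tangent and cotangent complexes of the $F_x$ along $\phi\in F(\sX,A)$ gives perfect complexes $\bT_\phi$ and $\bL_\phi$ on $\sX_A$, with $\omega^\sharp\co\bT_\phi\simeq\bL_\phi(e)[n]$. Since $A\mapsto A_x$ is exact, $F(\sX,-)$ is homotopy-preserving, homogeneous and nilcomplete, as the $F_x$ are.

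\begin{proposition}\label{transprop}
Let $(\sX,\pd\sX)$ be Poincar\'e of dimension $d$ and weight $m$, and let $F$ be as above. Then $F(\sX,-)$ and $F(\pd\sX,-)$ have cotangent complexes at all points. The latter functor is $(n+1-d)$-shifted symplectic of weight $m-e$, and $F(\sX,-)\to F(\pd\sX,-)$ is Lagrangian. When $\pd\sX=\emptyset$, the functor $F(\sX,-)$ is $(n-d)$-shifted symplectic of weight $m-e$.

If $\pd\sX=\emptyset$ and $\sX$ is only proper with a trace, the last conclusion holds at those points $\phi$ for which $\bT_\phi$ satisfies the hypothesis of Proposition \ref{wdprop}.
\end{proposition}
\begin{proof}
Take $\phi\in F(\sX,A)$ and a quasi-free resolution $\tilde A\to A$. By Lemma \ref{exactlemma}, $\tilde A_x\simeq A_x$. The de Rham differential of $\tilde A$ is a morphism of ind-Banach spaces, so the algebraic derived de Rham complex of $\tilde A_x$ over $B$ maps to $\prod_j(\Omega^j_{\tilde A})_x[-j]$, respecting Hodge filtrations. Projecting the image of $\phi^*\omega$ to weight $m-e$ gives an $(n+2)$-cocycle in
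\[
\prod_{j\ge2}\holim_x\,(B\hten\cW_{m-e}\Omega^j_{\tilde A})\ten_B\bE_x^{\ten m}[-j]\ \simeq\ \RG(\sX,K(m))\ten_K\cW_{m-e}F^2\DR(\tilde A).
\]
This equivalence is Lemma \ref{bclemma}. It respects the de Rham differential because the base change map is natural in all morphisms of ind-Banach spaces, and it respects the product because $\RG(\sX,K(m))$ is perfect.

The cocycle is natural in $\sX$, $A$ and $\phi$. A trace is the same as a map $\RG(\pd\sX,K(m))\to K[1-d]$ with a null-homotopy on $\RG(\sX,K(m))$. It therefore gives a pre-symplectic structure on $F(\pd\sX,-)$ and an isotropic structure on $F(\sX,-)$. As in \cite[Theorem 2.5]{PTVV} and \cite[\S 2]{Cal}, the underlying pairings are composites of cup product, $\omega$ and $\tr$.

The tangent functor at $\phi$ sends $P$ to the space underlying $\cW_0\Gamma(\bT_\phi,P)$. Since $\bL_\phi$ is a shifted twist of $\bT_\phi$, Proposition \ref{wdprop} applies to it. So $F(\sX,-)$ has cotangent complex $\bL:=\Gamma_c(\bL_\phi(m))[d]$, whose dual is $\Gamma(\bT_\phi)$. The same holds for $\pd\sX$, so the relative tangent complex is $\Gamma_c(\bT_\phi)$. The map induced by the isotropic structure is then
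\[
\Gamma_c(\omega^\sharp)\co\Gamma_c(\bT_\phi)\to\Gamma_c(\bL_\phi(e))[n]=\bL[n-d]\{m-e\},
\]
which is a quasi-isomorphism. The symplectic statements are the case of empty boundary.
\end{proof}

\section{Weak duality for pro-\'etale sheaves}\label{proetsn}

\subsection{Integral models}

The condensed shape of a quasi-compact quasi-separated (qcqs) $\Z[1/\ell]$-scheme $Y$ is the condensed space $\Pi:=\hocolim_V\pi_0V$, where $V$ runs over the w-contractible affines in $Y_{\proet}$. We regard $Y$ as the source $\hocolim_{T\to\Pi}\Spec C(T,K)$, with $T$ running over extremally disconnected sets and $\bE=K(1)$. Then $F(Y,-)$ is the functor $F(Y_{\proet},\Zl(1),-)$ of \cite[Definition 5.2]{Pri}.

Following \cite{HRS}, a pro-\'etale complex over a condensed ring $\Lambda$ is \emph{lisse} if it is dualisable, and \emph{constructible} if it is lisse on a constructible stratification. We need the following facts from \cite[Lemmas 1.2, 1.3 and Theorem 1.6]{HRS}.
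\begin{itemize}
\item Both notions satisfy pro-\'etale hyperdescent, and lisse complexes on a w-contractible affine $V$ are perfect $\Lambda(\pi_0V)$-complexes. So perfect complexes on $Y_A$ are lisse $A$-complexes, for $A$ quasi-dagger.
\item The category $D_{\cons}(Y,\Lambda)$ commutes with filtered colimits in $\Lambda$.
\item For an $\ell$-adically complete torsion-free ring $R$, an $R$-complex is constructible if and only if it is derived complete and is constructible modulo $\ell$.
\end{itemize}

\begin{lemma}\label{latticelemma}
Let $Y$ be qcqs and $A$ quasi-dagger. Then $D_{\cons}(Y,A)$ is generated under shifts, cones and retracts by complexes $M^\circ\ten_RA$, where $R$ is a Noetherian ring of definition of an affinoid algebra mapping to $A$, and $M^\circ\in D_{\cons}(Y,R)$.
\end{lemma}
\begin{proof}
We follow the strategy of \cite[Proposition 2.3]{HS}. We may assume that $A=R[1/\ell]$ is affinoid. Stratifying, it suffices to treat a lisse complex $M$ on an affine scheme $Y$. We claim that $M':=M\oplus M[1]$ has a lisse $R$-model on some \'etale cover. Granting this, stratify further so that the cover $g$ becomes finite \'etale. As $A$ contains $\Q$, the complex $M$ is then a retract of $g_*g^*M'$, which has an $R$-model.

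To prove the claim, take a w-contractible pro-\'etale affine cover $Y'\to Y$. The perfect complex $M'(Y')$ over $C(\pi_0Y',R)[1/\ell]$ has class $0$ in $K_0$. By \cite[5.2.2]{TT} it comes from a perfect $C(\pi_0Y',R)$-complex, of amplitude $[a,b]$ say. Let $\cI$ be the pro-\'etale sheaf of pairs consisting of a lisse $R$-complex $M^\circ$ of amplitude $[a,b]$ and an equivalence $M^\circ[1/\ell]\simeq M'$. It is a truncated sheaf of spaces, with a section over $Y'$. It suffices to show that $\cI$ is \emph{finitary}, meaning that it sends cofiltered limits of pro-\'etale affines to colimits.

Totalisations of uniformly truncated spaces commute with filtered colimits. Hence, as in \cite[\S 5.1]{BS}, being finitary is pro-\'etale local for truncated sheaves, and is preserved by sheafification of truncated presheaves. Over $Y'$, the sheaf $\cI$ is the sheafification of the presheaf $\cI'$ which sends $V$ to the space of perfect $C(\pi_0V,R)$-models, of amplitude $[a,b]$, for the base change of $M'(Y')$.

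If $V=\varprojlim V_i$, then $C(\pi_0V,R)$ is the $\ell$-adic completion $\hat C$ of the torsion-free ring $C:=\varinjlim C(\pi_0V_i,R)$. Formal gluing \cite[\S 5]{Bha1} gives
\[
\Perf(C)\simeq\Perf(\hat C)\times_{\Perf(\hat C[1/\ell])}\Perf(C[1/\ell]),
\]
and amplitude can be checked over $\hat C$ and $C[1/\ell]$. So models over $\hat C$ are the same as models over $C$. Since $\Perf$ commutes with filtered colimits, $\cI'(V)\simeq\varinjlim\cI'(V_i)$, as required.
\end{proof}

\subsection{Finiteness and duality}\label{basesn}

Fix a base $\Sigma$ from the following table, with $\ell$ invertible on $\Sigma$. Local fields are non-Archimedean with finite residue field, and $S$ is a finite set of finite places.
\[
\begin{array}{l|c|c|c}
\Sigma&\pd\Sigma&d_\Sigma&m_\Sigma\\ \hline
\Spec k,\ k\text{ separably closed}&\emptyset&0&0\\
\Spec k,\ k\text{ finite}&\emptyset&1&0\\
\Spec k,\ k\text{ local}&\emptyset&2&1\\
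\Spec\cO_k,\ k\text{ local}&\Spec k&3&1\\
\Spec\cO_{k,S},\ k\text{ a number field}&\coprod_{v\in S}\Spec k_v&3&1
\end{array}
\]
For $Y$ separated of finite type over $\Sigma$, write $K_Y$ for the relative dualising complex and $D_Y$ for the associated duality. We use the classical theorems of \cite[Th.\ finitude]{Del1} and \cite[Chapters I, II]{Mil1} for constructible $\Fl$-complexes $M$, in the following form.
\begin{enumerate}
\item[(F)] $Y$ has finite $\ell$-cohomological dimension and $\H^*(Y,M)$ is finite. Direct images and $D_Y$ preserve constructibility, and $D_Y^2\simeq\mathrm{id}$.
\item[(D)] For $Y$ proper over $\Sigma$, with boundary $Y_{\pd\Sigma}$, the trace pairing between $\RG_c(Y,M)$ and $\RG(Y,D_YM(m_\Sigma))[d_\Sigma]$ is perfect.
\end{enumerate}
When $\ell=2$ these require a number field to have no real places. This is harmless for us, since any complex with rational coefficients is a retract of one pushed forward from the finite \'etale cover $\Sigma[\sqrt{-1}]$.

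\begin{lemma}\label{finitelemma}
Let $Y$ be separated of finite type over $\Sigma$, and $A$ quasi-dagger.
\begin{enumerate}
\item Conditions {\rm(a)} and {\rm(b)} of Definition \ref{properdef} hold for all $M\in D_{\cons}(Y,A)$.
\item Let $j\co V_U\to V$ be the pullback of an open immersion $U\to Y$ to a pro-\'etale affine $V\to Y$. For $M\in D_{\cons}(V_U,A)$, the complex $\oR j_*M$ is constructible, and $(\oR j_*M)\ten P\simeq\oR j_*(M\ten P)$ for $P$ as in {\rm(b)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f_*$ for either $\RG(Y,-)$ or $\oR j_*$. By Lemma \ref{latticelemma} we may assume that $M=M^\circ\ten_RA$. Set $\Lambda=R/\ell$. Then $M^\circ/\ell$ is a constructible \'etale complex, which in the second case descends to a scheme of finite type \'etale over $U$. By \cite[Proposition 6.4.8]{BS} it is built by shifts, cones and retracts from sheaves $(g_!\Fl)\ten\Lambda$, with $g$ \'etale of finite type. By (F), the complex $f_*(M^\circ/\ell)$ is therefore perfect, respectively constructible, and its formation commutes with tensoring by any $\Lambda$-module.

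As $f_*M^\circ$ is derived complete, it is perfect, respectively constructible, over $R$. Its amplitude is that of its reduction, and $M^\circ(r)/\ell$ is periodic in $r$, which gives the uniform bound.

If $P^\circ$ is an $\ell$-adically complete torsion-free $R$-module, then $(f_*M^\circ)\ten_RP^\circ\to f_*(M^\circ\ten_RP^\circ)$ is a quasi-isomorphism modulo $\ell$. Both sides are derived complete, because extension by zero from constructible strata preserves limits \cite[\S 6.1]{BS}. So the map is a quasi-isomorphism. Finally, the sheaves attached to $A$ and $P$ are filtered colimits of such $P^\circ$, and $f_*$ preserves filtered colimits of uniformly bounded complexes.
\end{proof}

\begin{definition}
Let $U$ be smooth of relative dimension $\delta$ over $\Sigma$, with an open immersion $j\co U\to\bar U$ into a proper $\Sigma$-scheme, and complement $i\co Z\to\bar U$. For a w-contractible affine $W\in Z_{\proet}$, let $\tilde W\in\bar U_{\proet}$ be its henselisation \cite[\S 6.1]{BS}. Choose a hypercover $W_\bullet\to Z$ by such objects, and define the \emph{punctured tube} and the \emph{boundary} of $U$ by
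\[
\sT:=\hocolim(\tilde W_\bullet\times_{\bar U}U),\qquad \pd U:=\sT\cup_{\sT_{\pd\Sigma}}U_{\pd\Sigma}.
\]
Here $\sT_{\pd\Sigma}$ is the punctured tube of $U_{\pd\Sigma}$, formed with a compatible hypercover.
\end{definition}

By \cite[Lemma 6.1.3]{BS}, $F(\sT,A)$ is the space of sections over $Z$ of $i^*\oR j_*F(A)$, which is the functor used in \cite{Pri}. If $U$ is proper, then $\pd U=U_{\pd\Sigma}$.

\begin{theorem}\label{schemethm}
The pair $(U,\pd U)$ is Poincar\'e, of dimension $d=d_\Sigma+2\delta$ and weight $m=m_\Sigma+\delta$.
\end{theorem}
\begin{proof}
The sources $U$ and $U_{\pd\Sigma}$ are proper by Lemma \ref{finitelemma}(1). Write $\psi=i^*\oR j_*$. A perfect complex $M$ on $\sT_A$ gives compatible lisse complexes on the schemes $\tilde W_q\times_{\bar U}U$. By Lemma \ref{finitelemma}(2) and descent, their images under $\psi$ form a constructible complex $\psi M$ on $Z$, with $\RG(\sT,M\ten P)\simeq\RG(Z,\psi M\ten P)$. So $\sT$ is proper, and hence so are $\sT_{\pd\Sigma}$ and $\pd U$.

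With $\Fl$-coefficients, $\psi$ commutes with the base change $\pd\Sigma\to\Sigma$, which is a limit of smooth morphisms. Biduality gives $D_Z\psi\simeq i^!j_!D_U\simeq\psi D_U[-1]$, so the pairing
\begin{equation}\label{psieqn}
\psi M\ten\psi D_UM\to\psi K_U\to K_Z[1]
\end{equation}
is perfect. Both statements hold equally for constructible complexes on $\tilde W\times_{\bar U}U$, as these descend to \'etale schemes of finite type. The reduction used in Lemma \ref{finitelemma}, with $R=\cO_E$, extends them and (D) to coefficients in $E$. Being local on $Z$, the two statements then apply to all perfect complexes on $\sT_E$.

For $M$ perfect on $U_E$, we get $\RG_c(U,M)\simeq\RG_c(\bar U,j_!M)$. Since $D_{\bar U}j_!M\simeq\oR j_*M^\vee(\delta)[2\delta]$, statement (D) for $\bar U$ gives both the trace and duality for $(U,\pd U)$.

For $M$ perfect on $\sT_E$, and the boundary $\sT_{\pd\Sigma}$, we get $\RG_c(\sT,M)\simeq\RG_c(Z,\psi M)$. So \eqref{psieqn} and (D) for $Z$ give duality in dimension $d-1$. The same arguments over the local fields in $\pd\Sigma$ give duality for $(U_{\pd\Sigma},\sT_{\pd\Sigma})$ and for $\sT_{\pd\Sigma}$. Up to sign, all of these traces are induced from that of $U$ by connecting maps. Lemma \ref{gluelemma} now gives duality for $\pd U$.
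\end{proof}

\begin{corollary}\label{schemecor}
For every test algebra $A$, all perfect complexes on $U_A$ and $(\pd U)_A$ satisfy weak duality in the sense of \cite[Definitions 3.15, 3.28, 5.6 and 5.15]{Pri}.

Hence for every $n$-shifted symplectic derived Artin stack $F$ over $K$, the whole of $F(\pd U,-)$ is $(n+1-d)$-shifted symplectic of weight $m$, and the whole of $F(U,-)$ is Lagrangian over it. If $U$ is proper over a field in the table, then $F(U,-)$ is $(n-d)$-shifted symplectic of weight $m$.
\end{corollary}
\begin{proof}
Weak duality is the conclusion of Proposition \ref{wdprop}, together with perfectness of cohomology in the unweighted case, which is Lemma \ref{bclemma}. The traces with coefficients in \cite[Proposition 3.2]{Pri} are natural in the coefficient space, so they agree with $\tr\ten\mathrm{id}$, and the forms of Proposition \ref{transprop} are those of \cite{Pri}.
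\end{proof}

Over a separably closed field, a generator of $\Zl(1)$ lets us take $m=0$, giving unweighted structures. For all of these $U$, the weak duality hypotheses can likewise be deleted from the statements about stacks in \cite[Corollaries 3.23, 3.31, 5.12 and 5.17]{Pri}.

\section{De Rham constructions and Weil--Deligne moduli}\label{dRsn}

In this section and the next, $K=\Ql$. Fix a local field $k$ with $\ell\ne0$ in $k$, of residue characteristic $p$, with Galois group $G_k$ and inertia group $I_k$. Fix also a finite Galois extension $L/k$, with group $\Delta$.

We regard an ordinary $K$-algebra as the colimit of its finite-dimensional subspaces, a pro-finite group $H$ as $\Spec C(H,K)$, and $\Z$ as a constant functor. Quotients $[Y/H]$ are formed objectwise. Their cohomology is thus computed by algebraic, continuous or discrete cochains, according to the type of $H$.

\subsection{Weil--Deligne objects}

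\begin{definition}
If $p\ne\ell$, a lift of Frobenius gives the Weil group $W_k=I_k\rtimes\Z$. Set $K':=K$ and $Q:=W_k/I_L$, and let $\bE$ be the cyclotomic character.

If $p=\ell$, let $K'$ be the maximal subfield of $L$ unramified over $\Ql$. It is acted on by $Q:=\varphi^{\Z}\times\Delta$, with $\varphi$ the Frobenius. Let $\bE$ be $K'$ with $\varphi$ multiplied by $p^{-1}$.

In either case, set
\[
\sW:=[\Spec K'/Q],\qquad\WD:=[\Spec K'/\bG_a\rtimes Q].
\]
The semidirect product is normalised so that a vector bundle on $\WD$ is a semilinear representation $D$ of $Q$ with a nilpotent equivariant map $N\co D\to D(-1)$.
\end{definition}

So vector bundles on $\WD$ are Weil--Deligne representations when $p\ne\ell$, and Fontaine's $(\varphi,N,\Delta)$-modules when $p=\ell$.

\begin{lemma}\label{WDlemma}
The spaces $\H^1(\sW,K)$ and $\H^2(\WD,K(1))$ are one-dimensional. Any non-zero traces on them make $\sW$ Poincar\'e of dimension $1$ and weight $0$, and $\WD$ Poincar\'e of dimension $2$ and weight $1$.
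\end{lemma}
\begin{proof}
The group $Q$ is an extension of $\Z$ by a finite group $Q_0$, so $\RG(Q,-)$ is the fibre of $\mathrm{Frob}-1$ on $Q_0$-invariants. The cohomology of $\bG_a$, with its cup product, is given by the Chevalley--Eilenberg complex, so
\[
\RG(\WD,M)\simeq\RG\big(Q,\fib(M\xrightarrow{N}M(-1))\big).
\]
Both sources are therefore proper, and both spaces in the statement are $\H^1(Q,K')$, which $\mathrm{Tr}_{K'/K}$ identifies with $K$. The trace form identifies $M^\vee$ with the $E$-linear dual of $M$, so duality for $\sW$ is duality for the group $\Z$. Duality for $\WD$ follows, because the two-term complexes for $M$ and $M^\vee(1)$ are dual up to a shift by $1$.
\end{proof}

\subsection{The cobordism}

Let $\sG$ be the source $\Spec k$ of \S\ref{proetsn}. Its condensed shape is the classifying space of $G_k$, so there is a map $\sG\to[*/G_k]$. It is Poincar\'e of dimension $2$ and weight $1$ by Theorem \ref{schemethm}.

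When $p=\ell$ we use Fontaine's rings $B_{\cris}=\bigcup t^{-i}B^+_{\cris}$, $B_{\st}=B_{\cris}[u]$ and $B_{\dR}=\bigcup t^{-i}B_{\dR}^+$, and the Rees algebra $\xi:=\bigoplus_it^iB^+_{\dR}s^{-i}$. Each is a countable union of Fr\'echet spaces on which $G_k$ acts continuously. The operator $N=-d/du$ gives an action of $\bG_a$ on $B_{\st}$. We fix the embedding $B_{\st}\to B_{\dR}$ with $\log p=0$.

\begin{definition}
If $p\ne\ell$, set $\sD:=\WD$ and $\sY:=[G_k/W_k]$. The tame character $I_k\to\Zl(1)$ gives a homomorphism $W_k\to\bG_a\rtimes Q$, and hence a map $[\sY/G_k]\to\sD$.

If $p=\ell$, set
\begin{align*}
\sD&:=\WD\cup_{[\Spec L/\Delta]}[\Spec L[s]/\bG_m\times\Delta],\\
\sY&:=[\Spec B_{\st}/\bG_a\rtimes\varphi^{\Z}]\cup_{\Spec B_{\dR}}[\Spec\xi/\bG_m],
\end{align*}
with the right-hand maps given by $s=1$. The inclusions $K'\subset B_{\st}$, $L\subset B_{\dR}$ and $L[s]\subset\xi$ give a map $[\sY/G_k]\to\sD$. We extend $\bE$ to $\sD$ as the filtered module $D_{\st}(\Ql(1))$, which the period $t$ identifies with $\Ql(1)$ on $[\sY/G_k]$.

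In either case, define
\[
\sB:=\sG\times_{[*/G_k]}[\sY/G_k],\qquad\sC:=\sG\cup_{\sB}\sD,\qquad\pd\sC:=\sG\sqcup\WD.
\]
\end{definition}

Thus $F(\sC,-)=F(\sG,-)\times_{F(\sB,-)}F(\sD,-)$. A point consists of a Galois object, a Weil--Deligne object (filtered, if $p=\ell$), and a comparison isomorphism between them. This is the potentially semistable analogue of \cite[Definition 6.10]{Pri}.

\begin{lemma}\label{acycliclemma}
For $A$ quasi-dagger, $M$ perfect on $\sC_A$ and $P$ as in Definition \ref{properdef}, restriction gives $\RG(\sC,M\ten P)\simeq\RG(\sD,M\ten P)$. In particular, $\sC$ is proper.
\end{lemma}
\begin{proof}
The source $\sD$ is proper by Lemma \ref{WDlemma}, and because the graded pieces of a perfect graded $(L\ten A)[s]$-complex are perfect over $A$, of uniformly bounded amplitude.

It remains to show that pullback from $\sG$ to $\sB$ preserves cohomology. The fibre of $\sB$ over a chart $\Spec C(T,K)$ of $\sG$ is $\sY\times\Spec C(T,K)$. On the chart, $M$ is built from the free module by shifts, cones and retracts. So it suffices to prove that $V\simeq\RG(\sY,V)$ for every ind-Banach space $V$.

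The $I_k$-cohomology of $C(G_k,K)\hten V$ is $C(\hat\Z,K)\hten V$, and the $\bG_a$-cohomology of $B_{\st}\hten V$ is $B_{\cris}\hten V$. According as $p\ne\ell$ or $p=\ell$, we therefore need
\begin{gather*}
0\to K\to C(\hat\Z,K)\xrightarrow{\mathrm{Frob}-1}C(\hat\Z,K)\to0,\\
0\to K\to B_{\cris}\oplus B^+_{\dR}\xrightarrow{(x,y)\mapsto(\varphi x-x,\,x-y)}B_{\cris}\oplus B_{\dR}\to0
\end{gather*}
to be exact after applying $\hten V$. Both are exact as they stand: the first by reduction of its integral form modulo $\ell$, and the second by \cite[Proposition 1.17]{BK}.

Call either complex $X^\bullet$, and write $X^i=\bigcup_qX^i_q$ with $X^i_q$ Fr\'echet. We may assume that $V=c_0(J)$, so that $X^i_q\hten V$ consists of null families in $X^i_q$. A cocycle is then a null family in the Fr\'echet space $Z$ of cocycles in some $X^i_q$. By exactness, $Z$ is the union of the images of the countably many Fr\'echet spaces $X^{i-1}_{q'}\times_{X^i}Z$. By Baire's theorem and the open mapping theorem, one of these maps is open and surjective. Null families lift along it, so the cocycle is a coboundary.
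\end{proof}

When $p\neq \ell$, we call a representation \emph{semistable over $L$} if $I_L$ acts unipotently.

\begin{lemma}\label{pointlemma}
Every perfect complex on $\sC_E$ is an iterated extension of shifts of vector bundles. Restriction to $\sG$ is an exact tensor equivalence from vector bundles on $\sC_E$ to the $E$-linear representations of $G_k$ which are semistable over $L$.
\end{lemma}
\begin{proof}
Colimits of sources are objectwise. So each $M_x$ is a base change of a perfect complex over $E$ (the stalk on $\sG$), over $K'\ten E$, or, if $p=\ell$, over $(L\ten E)[s]$. The first two rings are products of fields. The complex over the third is graded, and after the faithfully flat extension $L[s]\to\xi$ it is induced from the stalk. Its homology therefore has no $s$-torsion, and so is projective. Thus every $M_x$ has finite projective homology, in a fixed range of degrees. Truncation then commutes with base change, which gives the first statement.

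For $p=\ell$, a vector bundle consists of a representation $V$, a filtered $(\varphi,N,\Delta)$-module $D$, and an isomorphism $B_{\st}\ten_{K'}D\cong B_{\st}\ten_KV$ which respects $\varphi$, $N$, $G_k$ and the filtrations over $B_{\dR}$. Taking $G_L$-invariants, this says precisely that $V$ is semistable over $L$ and $D=(B_{\st}\ten V)^{G_L}$. For $p\ne\ell$, it consists of a representation $V$ and a Weil--Deligne representation, trivial on $I_L$, which induces $V|_{W_k}$. The latter exists exactly when $I_L$ acts unipotently, and is then unique. In both cases $V\mapsto D$ is an exact tensor functor.
\end{proof}

\subsection{Trace, duality and the Lagrangian correspondence}

\begin{theorem}\label{cobthm}
There is a unique trace on $\H^3_c(\sC,K(1))$ which induces Tate's invariant map on $\sG$. It makes $(\sC,\sG\sqcup\WD)$ Poincar\'e, of dimension $3$ and weight $1$.
\end{theorem}
\begin{proof}
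Let $M=(V,D)$ be a vector bundle on $\sC_E$. Set $t(M):=((L\ten_{K'}D)/\Fil^0)^\Delta$ if $p=\ell$, and $t(M):=0$ otherwise. Lemma \ref{acycliclemma} gives an exact triangle
\begin{equation}\label{tangenteqn}
\RG(\sC,M)\to\RG(\WD,M)\to t(M).
\end{equation}
So $\H^*(\sC,M)$ lies in degrees $[0,2]$, and we have
\begin{equation}\label{injeqn}
\H^0(\sC,M)\cong\H^0(\sG,M),\quad\H^1(\sC,M)\hookrightarrow\H^1(\sG,M),\quad\H^2(\sC,M)\cong\H^2(\WD,M).
\end{equation}
The last of these comes from \eqref{tangenteqn}. The first two come from full faithfulness in Lemma \ref{pointlemma}, since $\H^1$ classifies extensions of the trivial bundle by $M$.

Taking $M=K(1)$, the connecting map $\H^2(\sG,K(1))\to\H^3_c(\sC,K(1))$ is thus an isomorphism, which defines the trace. The induced traces on $\sG$ and $\WD$ sum to zero on classes from $\sC$.

Now take a non-zero unramified class $\alpha\in\H^1(k,K)$, and the Kummer class $\kappa\in\H^1(k,K(1))$ of a uniformiser. Both extensions are semistable, so both classes lift to $\sC$. By local class field theory, $\alpha\cup\kappa$ has non-zero invariant. Hence the trace on $\WD$ is non-zero, and $\pd\sC$ is Poincar\'e by Lemma \ref{WDlemma} and Theorem \ref{schemethm}.

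By Lemma \ref{pointlemma}, it remains to prove duality for a vector bundle $M$. Write $M'=M^\vee(1)$. By \eqref{injeqn}, the groups $\H^j(\sC,M)$ and $\H^{2-j}(\sC,M')$ are subspaces of the dual spaces $\H^j(\pd\sC,M)$ and $\H^{2-j}(\pd\sC,M')$. They are orthogonal, because their products come from $\sC$. Moreover $\H^{j+1}_c(\sC,M)=\H^j(\pd\sC,M)/\H^j(\sC,M)$, and the pairing to be tested is the induced one. So it suffices to show that the integers
\[
\epsilon_j:=h^j(\sC,M)+h^{2-j}(\sC,M')-h^j(\sG,M)-h^j(\WD,M)
\]
vanish, where $h^j=\dim_E\H^j$.

We have $\epsilon_0=0$ by \eqref{injeqn} and duality on $\WD$, and $\epsilon_2=0$ by \eqref{injeqn} and duality on $\sG$. Euler characteristics on $\WD$ vanish, so \eqref{tangenteqn} gives
\[
\epsilon_0-\epsilon_1+\epsilon_2=-\dim t(M)-\dim t(M')-\chi(k,V).
\]
If $p\ne\ell$, all three terms are zero. If $p=\ell$, the subspaces $\Fil^0$ for $M$ and $M'$ are exact annihilators, so $\dim t(M)+\dim t(M')=[k:\Ql]\dim V$. This equals $-\chi(k,V)$ by Tate's Euler characteristic formula. Thus $\epsilon_1=0$.
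\end{proof}

Proposition \ref{transprop} now gives:

\begin{corollary}\label{cobcor}
For every $n$-shifted symplectic derived Artin stack $F$ over $\Ql$, the functors $F(\Spec k,-)$ and $F(\WD,-)$ are $(n-2)$-shifted symplectic of weight $1$, and
\[
F(\sC,-)\to F(\Spec k,-)\times F(\WD,-)
\]
is Lagrangian at all points.
\end{corollary}

\begin{remark}
When $p\ne\ell$, the projection to $F(\WD,-)$ is formally \'etale by Lemma \ref{acycliclemma}, and hence so is the other projection, by non-degeneracy. The corollary then says that Grothendieck's monodromy construction preserves symplectic structures up to sign.
\end{remark}

\section{Selmer functors with arbitrary ramification}\label{selmersn}

\subsection{Filtered monodromy}

We now construct sources with boundary $\WD$. For $F=BG$ they give versions of the Springer and Jacobson--Morozov resolutions; compare the Lagrangian structures in \cite{Saf}.

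\begin{definition}
For $a\in\{1,2\}$, set $\sJ_a:=[\bA^1_{K'}/\bG_a\rtimes(Q\times\bG_m)]$. Here $\bG_a$ acts trivially on $\bA^1$, while $\bG_m$ scales $\bA^1$ and $\bG_a$. The weights are chosen so that, under the Rees construction, a perfect complex on $\sJ_a$ is a perfect complex $M$ on $\sW$ with a finite increasing filtration and compatible maps $N\co M_i\to M_{i-a}(-1)$. We pull $\bE$ back from $\sW$. The point $1\in\bA^1$ gives a map $\WD\to\sJ_a$.
\end{definition}

Taking $\bG_m$-invariants in the Chevalley--Eilenberg complex gives
\begin{equation}\label{Jeqn}
\RG(\sJ_a,M)\simeq\RG\big(Q,\fib(M_0\xrightarrow{N}M_{-a}(-1))\big),
\end{equation}
so $\sJ_a$ is proper. In particular $\RG(\sJ_a,K(1))\simeq\RG(\sW,K(1))\simeq0$, since Frobenius has no fixed vectors on $\bE$. Any trace on $\WD$ thus comes from a unique trace on $(\sJ_a,\WD)$, and likewise for $(\sW,\WD)$.

\begin{proposition}\label{fillprop}
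For a non-zero trace on $\WD$, the pairs $(\sW,\WD)$ and $(\sJ_1,\WD)$ are Poincar\'e, of dimension $3$ and weight $1$. A perfect complex $M$ on $(\sJ_2)_E$ satisfies duality whenever $N\co\gr_1M\to\gr_{-1}M(-1)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
The filtration on the dual is $(M^\vee)_i=(M/M_{-i-1})^\vee$. By \eqref{Jeqn} and duality on $\sW$, the map $\RG_c(\sJ_a,M)[1]\to\RG(\sJ_a,M^\vee(1))^*[-2]$ is obtained by applying $\RG(Q,-)$ to a map
\[
\fib\big(M/M_0\xrightarrow{N}(M/M_{-a})(-1)\big)\to\fib\big(M/M_{a-1}\xrightarrow{N}(M/M_{-1})(-1)\big).
\]
The Chevalley--Eilenberg product is induced by evaluation $M\ten M^\vee\to\cO$, so on each of the two terms this map is the projection, up to a non-zero scalar. It is thus a quasi-isomorphism for $a=1$. For $a=2$ its fibre is that of $N\co\gr_1M\to\gr_{-1}M(-1)$.

Finally, pullback along $\sJ_1\to\sW$ gives the filtration $M_0=M$, $M_{-1}=0$. It preserves cohomology by \eqref{Jeqn}, so duality for $\sW$ follows from that for $\sJ_1$.
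\end{proof}

From now on, we change the signs of traces as needed to apply Lemma \ref{gluelemma}.

\begin{corollary}\label{criscor}
The crystalline functor $F^{\cris}$ of \cite[Corollary 6.14]{Pri} is Lagrangian at all points. The Selmer functor of \cite[\S 6.4]{Pri} is $(n-3)$-shifted symplectic of weight $1$ with all of its weak duality conditions omitted.
\end{corollary}
\begin{proof}
Take $L=k$. Since $[\Spec B_{\st}/\bG_a]=\Spec B_{\cris}$, the definition of $F^{\cris}$ says that it is $F(\sC\cup_{\WD}\sW,-)$. The pair $(\sC\cup_{\WD}\sW,\sG)$ is Poincar\'e by Theorem \ref{cobthm}, Proposition \ref{fillprop} and Lemma \ref{gluelemma}. The source for the Selmer functor is obtained from $\Spec\cO_{k,S}$ by gluing in these pairs for $v\mid\ell$, and $(\Spec\cO_v,\Spec k_v)$ for $v\nmid\ell$. So Theorem \ref{schemethm} and Proposition \ref{transprop} apply.
\end{proof}

\subsection{Global constructions}

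Now let $k$ be a number field and $S$ a finite set of finite places containing those above $\ell$. Choose finite Galois extensions $L_v/k_v$ for $v\in S$.

\begin{definition}
Let $\sX_g$ be obtained from $\Spec\cO_{k,S}$ by attaching $\sC_v$ along $\Spec k_v$ for each $v\in S$. Let $\sX_a$ be obtained from $\sX_g$ by attaching $\sJ_{a,v}$ along each $\WD_v$.

Define $F_f\subset F(\sX_2,-)$ to consist of the points $\phi$ for which the maps
\[
N^i\co\gr_i\bT_\phi\to\gr_{-i}\bT_\phi(-i)
\]
are quasi-isomorphisms for all $i>0$ and $v\in S$. This asks that finitely many perfect complexes be acyclic, so it is an open condition.
\end{definition}

Thus $F(\sX_g,-)$ parametrises global objects which are unramified outside $S$ and semistable over each $L_v$.

\begin{theorem}\label{selmerthm}
Let $F$ be an $n$-shifted symplectic derived Artin stack over $\Ql$.
\begin{enumerate}
\item The map $F(\sX_g,-)\to\prod_{v\in S}F(\WD_v,-)$ is Lagrangian, for an $(n-2)$-shifted symplectic structure of weight $1$.
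\item The functors $F(\sX_1,-)$ and $F_f$ are $(n-3)$-shifted symplectic of weight $1$.
\end{enumerate}
The same holds, with weight $1-e$, for targets of multiplier $e$ on these sources.
\end{theorem}
\begin{proof}
The Poitou--Tate trace induces the sum of the local invariants on the boundary. So $(\sX_g,\coprod_v\WD_v)$ is Poincar\'e by Theorems \ref{schemethm} and \ref{cobthm} and Lemma \ref{gluelemma}. By Proposition \ref{fillprop} and the same lemma, $\sX_1$ is Poincar\'e, and all twists of $\bT_\phi$ satisfy duality on $\sX_2$ for $\phi\in F_f(E)$. Now apply Proposition \ref{transprop}.
\end{proof}

Recall from \cite{BK,FPR} that the local complex $\RG_f(k_v,V)$ is $V^{I_v}\xrightarrow{\mathrm{Frob}-1}V^{I_v}$ for $v\nmid\ell$, and is
\[
D_{\cris}(V)\xrightarrow{(\varphi-1,\,\mathrm{pr})}D_{\cris}(V)\oplus D_{\dR}(V)/\Fil^0
\]
for $v\mid\ell$. The Bloch--Kato Selmer complex $\RG_f(k,V)$ is the fibre product of $\RG(\cO_{k,S},V)$ and $\prod_v\RG_f(k_v,V)$ over $\prod_v\RG(k_v,V)$.

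\begin{lemma}\label{flemma}
Let $M$ be a vector bundle on $(\sX_a)_E$, with underlying Galois representation $V$. Suppose that at each $v\in S$ the filtered module $D$ on $\sJ_{a,v}$ has $\ker N\subset D_0$ and $ND_0=D_{-a}(-1)$. Then $\RG(\sX_a,M(r))\simeq\RG_f(k,V(r))$ for all $r$.
\end{lemma}
\begin{proof}
The hypothesis is invariant under twisting, so take $r=0$. By \eqref{tangenteqn} and \eqref{Jeqn}, the cohomology of $\sC_v\cup\sJ_{a,v}$ is the fibre of $\RG(Q,\ker N)\to t(M)$. Now $(\ker N)^{Q_0}$ is $V^{I_v}$ for $v\nmid\ell$, and $D_{\cris}(V)$ for $v\mid\ell$, so this fibre is $\RG_f(k_v,V)$. Its map to $\RG(\sB_v,V)\simeq\RG(k_v,V)$ is the usual one, being induced by the inclusion of $V^{I_v}$ in $V$, or of $D_{\cris}(V)$ and $D_{\dR}(V)$ in $B_{\cris}\ten V$ and $B_{\dR}\ten V$.
\end{proof}

\begin{corollary}\label{redcor}
Let $G$ be a reductive group over $\Ql$, with a non-degenerate invariant symmetric form on its Lie algebra $\g$. Let $\rho\co G_{k,S}\to G(E)$ be continuous, and de Rham at the places above $\ell$. For sufficiently large $L_v$, the representation $\rho$ lifts canonically to the functor $(BG)_f$, which is $(-1)$-shifted symplectic of weight $1$. The tangent complex there is
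\[
\bigoplus_r\RG_f(k,\g_\rho(-r))[1],
\]
with $r$th summand in weight $r$.
\end{corollary}
\begin{proof}
The stack $BG$ is $2$-shifted symplectic \cite{PTVV}. By Grothendieck's monodromy theorem and its $p$-adic analogue \cite[Th\'eor\`eme 0.7]{Ber}, $\rho$ is semistable over suitable $L_v$. Lemma \ref{pointlemma} then gives an exact tensor functor from $\mathrm{Rep}(G)$ to vector bundles on $(\sX_g)_E$.

Give each resulting bundle on $\WD_v$ its monodromy filtration, the unique one with $ND_i\subset D_{i-2}(-1)$ and $N^i\co\gr_i\cong\gr_{-i}(-i)$. It is $Q$-stable, functorial and compatible with tensor products \cite[\S 1.6]{Del2}. We obtain a tensor functor to vector bundles on $(\sX_2)_E$, which is exact because $\mathrm{Rep}(G)$ is semisimple. This is a point of $BG(\sX_2,E)$. It lies in $(BG)_f$ since $\bT_\phi=\g_\rho[1]$. The monodromy filtration satisfies the hypothesis of Lemma \ref{flemma}, as one sees on Jordan blocks.
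\end{proof}

\subsection{Twisted cotangent groups}

Let $U$ be a unipotent group over $\Ql$ with a continuous action of $G_{k,S}$, whose Lie algebra $\fu$ is de Rham at the places above $\ell$. Choose the $L_v$ so that $\fu$ is semistable over them. Following \cite{Kim}, set $H:=T^*(1)U=\fu^*(1)\rtimes U$, with Lie algebra $\fh$.

\begin{corollary}\label{kimcor}
The stack $BH$ extends to a $2$-shifted symplectic target of multiplier $1$ on $\sX_1$. The functor $BH(\sX_1,-)$ on unweighted algebras is $(-1)$-shifted symplectic, and its tangent complex at the trivial torsor is $\RG_f(k,\fh)[1]$.
\end{corollary}
\begin{proof}
By Lemma \ref{pointlemma}, $\fu$ extends to a nilpotent Lie algebra in vector bundles on $\sX_g$. Filter its restriction $D$ to $\WD_v$ by $D_i=\ker N^{i+1}$ for $i\ge0$, with $D_{-1}=0$. As $N$ is a derivation, $[D_i,D_j]\subset D_{i+j}$, so $\fu$ extends to $\sX_1$. Hence so does $\fh$, with its perfect invariant symmetric pairing valued in $\bE$.

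The $j$th graded piece of the de Rham complex of $BH$ is the $H$-cohomology of $\mathrm{Sym}^j(\fh^*)[-2j]$. So closed $2$-forms of degree $2$ form the discrete space of invariant symmetric forms, and the pairing gives the required target. By Theorem \ref{selmerthm}, the resulting structure has weight $0$.

The filtration on $D$ satisfies the hypothesis of Lemma \ref{flemma}. So does its dual, for which $(D^\vee)_0=D^\vee$ and $(D^\vee)_{-1}=(\ker N)^\perp$ is the image of $N$.
\end{proof}

\section{Duality over cyclotomic fields}\label{cycsn}

Let $K$ be finite over $\Ql$, and $\Sigma$ one of the last three bases of \S\ref{basesn}. Let $X_\infty$ be smooth and proper, of relative dimension $\delta$, over the base obtained by adjoining $\mu_{\ell^\infty}$ to $k$. After enlarging $k$, we may assume that $X_\infty$ is a $\Zl$-cover of a smooth proper $\Sigma$-scheme $X$, and that $k$ has no real places. Set $\pd X_\infty=X_\infty\times_\Sigma\pd\Sigma$ and $d=d_\Sigma+2\delta$. Generators for $\Zl(1)$ and for the covering group give a trace $\H^{d-1}_c(X_\infty,K)\to K$ \cite[\S 3.2]{Pri}.

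Weak duality can fail here, because cohomology over $k(\mu_{\ell^\infty})$ is infinite-dimensional for non-zero representations of the Galois group of an $\ell$-adic field $k$ \cite[Examples 3.24]{Pri}. The following analogue of Milnor's duality for infinite cyclic covers \cite{Mil2} shows that nothing else goes wrong. For complexes which descend to a finite layer, part (1) is the argument of \cite[Remark 3.13]{Pri}.

\begin{theorem}\label{cycthm}
\leavevmode
\begin{enumerate}
\item If $M$ is a lisse $E$-complex on $X_\infty$ and $\H^*_c(X_\infty,M)$ is finite-dimensional, then the pairing $\RG_c(X_\infty,M)\ten\RG(X_\infty,M^\vee)\to E[1-d]$ is perfect.
\item If $k$ is local of residue characteristic prime to $\ell$, then $(X_\infty,\pd X_\infty)$ is Poincar\'e, of dimension $d-1$ and weight $0$. So the conclusions of Corollary \ref{schemecor} hold for it, with $(d-1,0)$ in place of $(d,m)$.
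\end{enumerate}
\end{theorem}
\begin{proof}
For (1), the trace form of $E$ lets us assume that $E=\Ql$. By \cite[Corollary 2.4]{HS}, $M=M^\circ[1/\ell]$ for a constructible $\Zl$-complex $M^\circ$. Let $C$ be the cone of
\[
\oR\Hom_{X_\infty}(M^\circ,\Zl)\to\oR\Hom_{\Zl}(\RG_c(X_\infty,M^\circ),\Zl)[1-d].
\]
It is derived complete. Each $M^\circ/\ell^q$ descends to a finite layer, depending on $q$; let $\gamma$ generate the group of $X_\infty$ over that layer. Combining (D) on the layer with \cite[Lemmas 3.7 and 3.8]{Pri} gives
\begin{equation}\label{defecteqn}
\H^{d-1-i}(C/\ell^q)\cong\H^i_c(X_\infty,M^\circ/\ell^q)^*[(\gamma-1)^{-1}],
\end{equation}
where $*$ denotes the Pontrjagin dual.

The groups $H^i:=\H^i_c(X_\infty,M^\circ)$ are derived complete, and almost all vanish. By hypothesis, the quotient of $H^i$ by some finitely generated submodule is torsion. A derived complete torsion module has bounded exponent \cite{Bha2}, so there is some $b$ with $\ell^bH^i$ finitely generated for all $i$.

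The group $\H^i_c(X_\infty,M^\circ/\ell^q)$ is an extension of $H^{i+1}[\ell^q]$ by $H^i/\ell^q$. So multiplication by $\ell^{2b}$ has finite image on it, and hence on its dual. Since $\gamma-1$ is nilpotent on that finite image, \eqref{defecteqn} shows that $\ell^{2b}$ kills $\H^*(C/\ell^q)$ for all $q$. Thus $\ell^{4b}$ kills $\H^*C$, and $C[1/\ell]\simeq0$. Finite generation of $\ell^bH^*$ also shows that the target of our map becomes $\RG_c(X_\infty,M)^*[1-d]$ on inverting $\ell$. This proves (1).

For (2), the field $k(\mu_{\ell^\infty})$ is unramified over $k$, and the Galois group of its residue field has order prime to $\ell$. So (F) holds over this field and over its ring of integers. Lemma \ref{finitelemma} used nothing else about the base, so $X_\infty$ and $\pd X_\infty$ are proper. Then (1) applies to every lisse complex on either.
\end{proof}

\begin{corollary}
Let $\Sigma=\Spec k$ for any local field $k$ with $\ell\neq0$, and let $F$ be $n$-shifted symplectic. Then every dg dagger Artin stack which is formally \'etale over $F(X_\infty,-)$ is $(n+1-d)$-shifted symplectic.
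\end{corollary}
\begin{proof}
The pre-symplectic form is constructed in \cite[\S 3]{Pri}. The stack has a coherent cotangent complex, whose fibre at an $E$-valued point $\phi$ is dual to $\RG(X_\infty,\bT_\phi)$. These fibres are uniformly bounded on each affinoid chart, as $X_\infty$ has finite cohomological dimension. So the cotangent complex is perfect. By Theorem \ref{cycthm}(1), the form is non-degenerate at every $E$-valued point, and hence everywhere.
\end{proof}

\end{document}
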